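# Ranks, Cohen Sets and the Erdős–Dushnik–Miller Theorem without Filters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that $\lambda\to(\lambda,\omega+1)^2$ whenever $\operatorname{cf}\lambda>\omega$ and $2^{\operatorname{cf}\lambda}<\lambda$. Shelah and Stanley proved this from a nice filter on $\operatorname{cf}\lambda$, and Shelah later removed that assumption by means of the Galvin–Hajnal rank. Our proof uses neither filters on $\operatorname{cf}\lambda$ nor ranks of ordinal-valued functions. It also shows that the relation survives the addition of Cohen subsets of any cardinal $\sigma=\sigma^{<\sigma}$ other than $\operatorname{cf}\lambda$.

## §0. INTRODUCTION

The relation $\lambda\to(\lambda,\omega+1)^2$ says that every coloring of the pairs from $\lambda$ in red and green has a red set of power $\lambda$ or a green set of order type $\omega+1$. A set is called red (green) if all its pairs are. Erdős and Rado [2], sharpening the Dushnik–Miller theorem, proved that

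$$(1)\qquad \tau\to(\tau,\omega+1)^2\quad\text{for every regular uncountable }\tau;$$

see also Theorem 11.3 of [1]. The relation fails at cardinals of cofinality $\omega$, and holds at singular strong limit cardinals of uncountable cofinality. Question 11.4 of [1] concerns the remaining singular cardinals, the first instance being

$$(2)\qquad \aleph_{\omega_1}\to(\aleph_{\omega_1},\omega+1)^2 .$$

Shelah and Stanley [7] gave two sufficient conditions. Their main result, Theorem 1 of [7], is that $\lambda\to(\lambda,\omega+1)^2$ if $\omega<\kappa=\operatorname{cf}\lambda$, $2^\kappa<\lambda$, and $\kappa$ carries a normal nice filter. Shelah [6] showed that the last hypothesis can be dropped; see also the exposition [5]. We prove the theorem in this stronger form.

**Theorem 1.** *Let $\kappa=\operatorname{cf}\lambda$ be uncountable, with $2^\kappa<\lambda$. Then $\lambda\to(\lambda,\omega+1)^2$.*

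The proofs in [7] and [6] take $\kappa$ red blocks in $\lambda$ and rank the finite green sets relative to each point of each block. They then compare these ranks on all blocks at once, as functions on $\kappa$ modulo a normal filter. The filter has to be enlarged during the argument. One therefore needs a second rank, defined on functions, and control over how it changes with the filter. In [7] this control comes from niceness. In [6] it comes from the Galvin–Hajnal rank [3] and an associated normal ideal $J[f,D]$.

Our proof, in §1, dispenses with this second layer. We show that a finite green set can be extended as required, for all blocks at once, using *fewer than $\kappa$* points. After closing off, all the points we need lie below a single block. In that block it is enough to take a least ordinal.

The second sufficient condition in [7] is that the universe be a suitable Cohen extension of a model in which $\lambda$ is a strong limit. In §2 we obtain this by changing one lemma of §1, and from a weaker assumption on the ground model.

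**Theorem 2.** *Assume that in $V$, $\kappa=\operatorname{cf}\lambda$ is uncountable, $2^\kappa<\lambda$, and $\sigma=\sigma^{<\sigma}$ is an infinite cardinal different from $\kappa$. Then $\lambda\to(\lambda,\omega+1)^2$ holds after adding any number of Cohen subsets of $\sigma$.*

For instance, $2^{\aleph_1}<\aleph_{\omega_1}$ implies that (2) holds and remains true after adding any number of Cohen reals.

**Remarks.**

1. The red blocks, the ranks of finite green sets, the thinning in (1.3), and the pigeonhole use of $2^\kappa$ all come from §1 of [7], and reappear in [6]. Greedily chosen red sets are a familiar part of ramification arguments. What is new here is the small set $X$ of (1.1) and the closure argument that it permits. Lemma 2.1 is an isomorphism-of-names argument of a standard kind, related to the copying of conditions in §2 of [7].

2. Theorem 2 contains the case $\theta=\omega$ of Theorems 3 and 4 of [7]. Those theorems also treat green sets of type $\theta+1$ for uncountable $\theta$, which we do not consider.

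3. The only partition result used in §1 is (1), which both earlier proofs use in the same way. We recall its proof. Suppose there is no green set of type $\omega+1$. For each limit $\delta<\tau$ choose a maximal $s_\delta\subseteq\delta$ such that $s_\delta\cup\{\delta\}$ is green. Each $s_\delta$ is finite, so by pressing down, $s_\delta$ is constant on a stationary set. By maximality that set is red.

## §1. USING A SINGLE BLOCK

This section contains the whole proof of the main theorem.

**Theorem 1.** *Let $\kappa=\operatorname{cf}\lambda$ be uncountable, with $2^\kappa<\lambda$. Then $\lambda\to(\lambda,\omega+1)^2$.*

*Proof.* Suppose that some coloring of $[\lambda]^2$ has no red set of power $\lambda$ and no green set of type $\omega+1$. Since $\lambda$ is singular, we can choose cardinals $\mu_j$ $(j<\kappa)$, cofinal in $\lambda$, with $\mu_0\ge 2^\kappa$ and $\mu_i^{++}\le\mu_j$ for $i<j$. Put $\lambda_j=\mu_j^{++}$. By (1), there is a red set $A_j\subseteq[\mu_j,\lambda_j)$ of power $\lambda_j$, which we call the $j$-th block.

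The absence of large red sets is used in the following lemma.

**(1.1) Lemma.** *For each $j<\kappa$, let $B_j\subseteq A_j$ be either empty or of power $\lambda_j$. There is $X\subseteq\bigcup_{j<\kappa}B_j$, with $|X|<\kappa$, such that whenever $B_j$ is nonempty and disjoint from $X$, there is a green pair $\{x,z\}$ with $x\in X$ and $z\in B_j$.*

*Proof.* For $x<\lambda$ let
$$Z(x)=\{j<\kappa \mid \{x,z\}\text{ is a green pair for some }z\in B_j\}.$$
Since $\lambda_j$ is regular and greater than $2^\kappa$, each nonempty $B_j$ has a subset $C_j$ of power $\lambda_j$ on which $Z$ takes a constant value $Z_j$. Define $R\subseteq\kappa$ by recursion:
$$j\in R\iff B_j\neq\emptyset\ \text{ and }\ j\notin Z_i\text{ for all }i\in R\cap j.$$
Each $C_j$ is red. If $i<j$ are in $R$ and $x\in C_i$, then $j\notin Z(x)$, so $x$ is joined in red to every point of $C_j$. Thus $\bigcup_{j\in R}C_j$ is red. It cannot have power $\lambda$, so $|R|<\kappa$.

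Let $X=\{\min C_i\mid i\in R\}$. If $B_j$ is nonempty and disjoint from $X$, then $j\notin R$. Hence $j\in Z_i=Z(\min C_i)$ for some $i\in R$, as required. $\square$

The absence of green sets of type $\omega+1$ gives us ranks.

**(1.2) Definition.** For $y\in A_j$, let $T_y$ be the family of finite $s\subseteq\mu_j$ such that $s\cup\{y\}$ is green. For $s\in T_y$, let
$$r_y(s)=\sup\{r_y(t)+1\mid s\subsetneq t\in T_y\}.$$

This recursion is legitimate, because $T_y$ has no infinite strictly increasing chain. Indeed, the first $\omega$ elements of the union of such a chain would form, with $y$, a green set of type $\omega+1$. As $|T_y|\le\mu_j$, induction gives $r_y(s)<\mu_j^+$.

So for each $j$ there are at most $\mu_j^+$ sets of the form
$$E_j(s,\rho)=\{y\in A_j\mid s\in T_y\text{ and }r_y(s)=\rho\}.$$
Delete from $A_j$ the union of those that have power less than $\lambda_j$. This removes at most $\mu_j^+$ points, and does not change $T_y$ or $r_y$ for any remaining $y$. We may therefore assume that

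$$(1.3)\qquad\text{every }E_j(s,\rho)\text{ is either empty or of power }\lambda_j.$$

For finite $s\subseteq\lambda$ and $j<\kappa$, let $B_j(s)$ be the nonempty $E_j(s,\rho)$ with least $\rho$, or $\emptyset$ if there is none. By (1.3), Lemma 1.1 applies to $(B_j(s)\mid j<\kappa)$. Let $X(s)$ be the set it provides.

Now close off. Put
$$W_0=\emptyset,\qquad W_{n+1}=W_n\cup\bigcup\{X(s)\mid s\subseteq W_n\text{ finite}\},\qquad W=\bigcup_{n<\omega}W_n .$$
Then $X(s)\subseteq W$ for every finite $s\subseteq W$. Since $\kappa$ is regular and uncountable, $|W|<\kappa$. Fix $j$ with $W\subseteq\mu_j$.

Consider the pairs $(s,y)$ with $y\in A_j$, $s\in T_y$ and $s\subseteq W$. There are such pairs, since we may take $s=\emptyset$. Choose one for which $r_y(s)$ is least. Then $y\in B_j(s)$, and $B_j(s)$ is disjoint from $X(s)$ because $X(s)\subseteq W\subseteq\mu_j$. So there is a green pair $\{x,z\}$ with $x\in X(s)$ and $z\in B_j(s)$.

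Since $x$ belongs to some $B_i(s)$, we have $s\in T_x$. Thus $x\notin s$, and $t=s\cup\{x\}$ is green. The sets $s\cup\{z\}$ and $\{x,z\}$ are green too, and $t\subseteq W\subseteq\mu_j$. Hence $t\in T_z$, and
$$r_z(t)<r_z(s)=r_y(s).$$
The pair $(t,z)$ contradicts the choice of $(s,y)$. This proves Theorem 1. $\blacksquare$

## §2. ADDING COHEN SETS

The hypothesis $2^\kappa<\lambda$ was needed in §1 only to make $Z$ constant on a large set. We now show that a substitute for this step is available in Cohen extensions.

**Theorem 2.** *Assume that in $V$, $\kappa=\operatorname{cf}\lambda$ is uncountable, $2^\kappa<\lambda$, and $\sigma=\sigma^{<\sigma}$ is an infinite cardinal different from $\kappa$. Then $\lambda\to(\lambda,\omega+1)^2$ holds after adding any number of Cohen subsets of $\sigma$.*

*Proof.* Let $\mathbf P$ consist of the partial functions of power less than $\sigma$ from $\nu\times\sigma$ to $2$, for some cardinal $\nu$, and let $G$ be $\mathbf P$-generic. The forcing has the $\sigma^+$-chain condition, adds no sequences of ordinals of length less than $\sigma$, and preserves cardinals and cofinalities ([4], Chapter VII, §6).

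If $\sigma>\kappa$, then $2^\kappa<\lambda$ still holds in $V[G]$, and Theorem 1 applies. So assume $\sigma<\kappa$, and let $\chi=(2^\kappa)^V$.

**(2.1) Lemma.** *In $V[G]$, let $\tau>\chi$ be regular and let $Z(x)\subseteq\kappa$ for $x<\tau$. There is a nonempty $U\subseteq\tau$, with $|U|\le\sigma$, such that $Z(x)\subseteq\bigcup_{u\in U}Z(u)$ for $\tau$ many $x$.*

*Proof.* By the chain condition, there is in $V$ a sequence $(N_x\mid x<\tau)$ of subsets of $\kappa\times\mathbf P$, each of power at most $\kappa$, such that
$$Z(x)=\{j\mid (j,p)\in N_x\text{ for some }p\in G\}.$$
Work in $V$. Let $D_x$ be the union of the domains of the conditions occurring in $N_x$, so that $|D_x|\le\kappa$. Write $N_x|K$ for $\{(j,p|K)\mid(j,p)\in N_x\}$. Take an elementary submodel $M$ of a sufficiently large $H(\Theta)$ such that $|M|=\chi$, $[M]^{\le\kappa}\subseteq M$, and $(N_x\mid x<\tau)\in M$. Every element of $M$ of power at most $\kappa$ is then a subset of $M$.

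Fix $x<\tau$ and put $K=D_x\cap M$. Both $K$ and $N_x|K$ belong to $M$. By recursion on $\xi<\sigma$, choose $u_\xi\in M\cap\tau$ with
$$N_{u_\xi}|K=N_x|K\qquad\text{and}\qquad D_{u_\xi}\cap\bigcup_{\eta<\xi}D_{u_\eta}\subseteq K .$$
The union on the right is both an element and a subset of $M$. So $x$ itself meets the two requirements, and elementarity gives $u_\xi$. The sets $D_{u_\xi}\setminus K$ are pairwise disjoint. Let $U_x=\{u_\xi\mid\xi<\sigma\}$, and note that $U_x\in M$.

Suppose that $(j,p)\in N_x$ and that $q\supseteq p$ is a condition. Since $|q|<\sigma$, the domain of $q$ misses $D_{u_\xi}\setminus K$ for some $\xi$. Choose $(j,p')\in N_{u_\xi}$ with $p'|K=p|K$. Then $q\cup p'$ is a condition, and it forces $j\in Z(u_\xi)$. By density,
$$Z(x)\subseteq\bigcup_{u\in U_x}Z(u)\quad\text{in }V[G].$$
Finally, $|M|=\chi<\tau$ and $\tau$ is regular, so $U_x$ is the same set for $\tau$ many $x$. $\square$

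Now run the argument of §1 in $V[G]$, with $\mu_0\ge\chi$ in place of $\mu_0\ge2^\kappa$. Only Lemma 1.1 needs a new proof.

Define $Z(x)$ as in that lemma. For each nonempty $B_j$, Lemma 2.1 gives a nonempty $U_j\subseteq B_j$ of power at most $\sigma$, and $C_j\subseteq B_j$ of power $\lambda_j$, such that
$$Z(x)\subseteq Z_j:=\bigcup_{u\in U_j}Z(u)\qquad\text{for all }x\in C_j .$$
Define $R$ from these $Z_j$ by the same recursion. If $i<j$ are in $R$ and $x\in C_i$, then again $j\notin Z(x)$. So $\bigcup_{j\in R}C_j$ is red, and $|R|<\kappa$.

The set $X=\bigcup_{i\in R}U_i$ has power less than $\kappa$. If $B_j$ is nonempty and disjoint from $X$, then $j\notin R$. Hence $j\in Z_i$ for some $i\in R$, and so $j\in Z(u)$ for some $u\in X$. This gives Lemma 1.1 in $V[G]$, and Theorem 2 follows. $\blacksquare$
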